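\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{center}
{\LARGE Goldstone Boson Normal Coordinates\\[6pt] at Every Temperature}\\[20pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
For every short range quantum spin system, in any dimension and in any
ergodic equilibrium state, the fluctuation dynamics of a symmetry
generator and an order parameter has a long wavelength limit. No
clustering and no form of the spectrum is assumed. Under two static
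bounds, a broken symmetry gives a canonical pair which keeps oscillating
at positive temperature. This pair need not be a single oscillator, and
we determine when it is one. For a family of long range models we prove
that it is one, and obtain a sharp plasmon.
\begin{center}{\bf Keywords}\end{center}
Goldstone boson, fluctuation operators, Euler scale, Drude weight, plasmon.
\end{abstract}

\section{Introduction}

When a continuous symmetry is spontaneously broken, the density of its
generator and the order parameter are expected to oscillate together at
long wavelengths. Michoel and Verbeure \cite{MV} described this Goldstone
boson as a canonical pair of fluctuation operators, in the sense of
\cite{GVV}. Their main theorem says that in a ground state the pair
converges to a harmonic oscillator as the wave vector $k$ tends to zero.
It has two unproved inputs: a central limit theorem in the ordered state,
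and the hypothesis that the spectral measure at each $k$ is a single peak.
They also state that the second input is immaterial in the limit, and that
the oscillation is lost at positive temperature.

The central limit theorems of \cite{GVV,MMV,Matsui} require decay of
correlations. On the spectral side, Koma \cite{Koma} constructed
excitations of the antiferromagnetic ground state whose mean energy lies
between two multiples of $|k|$. At positive temperature, propagating modes
are predicted by hydrodynamics \cite{HH}. The closest rigorous work is
that of Doyon \cite{Doyon} on the Euler scale $t\sim1/|k|$, extended in
part to higher dimensions in \cite{AD}. It uses summable correlations,
which a broken symmetry excludes at positive temperature. Even for chains,
the existence of the limit is left open in \cite{Doyon}, and a Banach
limit is used instead.

In this paper we remove both inputs of \cite{MV} and the restriction to
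ground states. Our main result, Theorem \ref{thm:main}, is that for short
range interactions {\em the long wavelength limit always exists}. It holds
in every dimension and at every temperature, for any number of generators,
commuting or not, and without passing to a subsequence. The limit is a
quasi-free system described by a compactly supported distribution of
velocities.

If the symmetry is broken and two static susceptibilities obey their
natural bounds, the generator and the order parameter form a canonical
pair in the limit (Theorem \ref{thm:pair}). At positive temperature their
commutator becomes a Poisson bracket, and {\em the oscillation survives}.
The pair is a single oscillator exactly when two explicit inequalities are
equalities. These results apply throughout the N\'eel phase of the
Heisenberg antiferromagnet, where they give a positive spin Drude weight.
An example shows that the single oscillator can fail, even in a ground
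state.

For long range two-body interactions it is conjectured in \cite{MV}, after
Anderson \cite{Anderson}, that the pair decouples and oscillates at a
non-zero frequency. We prove this for a family of power law models which
are not of mean field type (Theorem \ref{thm:long}). There the Goldstone
mode is exactly one oscillator throughout the ordered phase.

Several ideas are borrowed. Scalar commutators and positive energy force a
field to be free \cite{Greenberg}; we use this principle in the manner of
Stein's method. The combination of causality and positivity in tilted
frames occurs in Vladimirov's theory of passive systems \cite{Vlad} and in
\cite{CJS,CLSZ}. Lemma \ref{le:cone} is a relative of the two-variable
Carath\'eodory theorem of \cite{AMY}. Locating a mode by sum rules is
classical \cite{PN,Stringari}.

Some questions remain. As in \cite{MV}, the infinite volume limit is taken
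before $k\to0$, and we do not treat the simultaneous limit. We control
fluctuations only up to their time independent part. For the nearest
neighbour antiferromagnet at positive temperature we bound the width of
the line, but do not prove that it vanishes. The long range conjecture is
proved only for the family of Section \ref{sec:long}.

\section{Canonical coordinates}

\subsection{Introduction}

Let $\A$ be the quasi-local algebra over $\Z^\nu$ with a fixed matrix
algebra at each site, and let $\tau_x$ be the translations. We take a
translation invariant interaction $\Phi$ such that
\[
\sum_{X\ni0,x}\|\Phi(X)\|\le C\,\Gamma(x),\qquad
\Gamma(x)=e^{-\kappa|x|}(1+|x|)^{-\nu-\gamma},
\]
for some $\kappa\ge0$ and $\gamma>0$. It is of {\em short range} if
$\kappa>0$; this includes condition (1) of \cite{MV}. Write
$\alpha_t=e^{itL}$ for the dynamics, with $L=[H,\cdot\,]$.

The Lieb--Robinson bound \cite{NOS} states that for $A,B$ supported in
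finite sets $X,Y$,
\[
\|[A,\alpha_tB]\|\le C\|A\|\|B\|e^{\varrho|t|}
\sum_{x\in X,\,y\in Y}\Gamma(x-y),
\]
where $\varrho>0$ depends only on $\Phi$. Summing over the terms of $LB$
and using $\Gamma*\Gamma\le C\Gamma$, we get for local $A,B$
\begin{equation}\label{eq:LR}
\|[\tau_xA,\alpha_tB]\|+\|[\tau_xA,\alpha_tLB]\|
\le C_{A,B}\,e^{\varrho|t|}\Gamma(x).
\end{equation}

An {\em equilibrium state} $\omega$ is a translation invariant KMS state
($0<\beta<\infty$) or ground state ($\beta=\infty$). These are the
invariant states of minimal free energy density, and their ergodic
components are again equilibrium states \cite{BR}. Let $\Omega$ be the GNS
vector. For $Y,Z\in\A$ define finite measures by
\[
\omega(Y\alpha_tZ)=\int e^{i\lambda t}d\mu_{Y,Z},\qquad
\omega([Y,\alpha_tZ])=\int e^{i\lambda t}dr_{Y,Z}.
\]
The equilibrium condition gives $\lambda\,dr_{Z^*,Z}\ge0$ and, on
$\lambda\ne0$,
\begin{equation}\label{eq:kms}
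d\mu_{Y,Z}=n_\beta\,dr_{Y,Z},\qquad
n_\beta(\lambda)=(1-e^{-\beta\lambda})^{-1},\quad
n_\infty=1_{(0,\infty)}.
\end{equation}
For $\beta<\infty$ the measure $r_{Y,Z}$ has no atom at zero.

Let $\D$ be the span of the $\alpha_tA$ with $A$ local. On $\D$ put
\[
\sigma_k(A,B)=\sum_x\cos(k\cdot x)\,\omega([\tau_xA^*,B]),\qquad
\E_k(A,B)=\sigma_k(A,LB).
\]
Both series converge absolutely by (\ref{eq:LR}), whatever the
correlations of $\omega$. With $\Lambda_n=[-n,n]^\nu\cap\Z^\nu$, the local
fluctuations are
\[
F_{n,k}(A)=\Bigl(\frac{2}{|\Lambda_n|}\Bigr)^{1/2}
\sum_{x\in\Lambda_n}\cos(k\cdot x)\bigl(\tau_xA-\omega(A)\bigr).
\]
If $2k\notin2\pi\Z^\nu$, then
$\omega([F_{n,k}(A)^*,F_{n,k}(B)])\to\sigma_k(A,B)$, and likewise with
$LB$ in place of $B$. Hence $\E_k$ is a positive form for these $k$, and
by continuity for all $k$. It is real on self-adjoint elements.

Let $\K_k$ be the Hilbert space obtained from $(\D,\E_k)$, with norm
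$\|\cdot\|_k$. On it $\alpha_t$ is a strongly continuous unitary group,
whose generator we again call $L$. Its spectral measures are given by
\[
\E_k(A,\alpha_tB)=\int e^{i\lambda t}dM_k^{A,B}(\lambda).
\]
For self-adjoint $A$ the measure $M_k^{A,A}$ is even. By L\'evy's
continuity theorem and polarization, for $2k\notin2\pi\Z^\nu$,
\begin{equation}\label{eq:weak}
\lambda\,dr_{F_{n,k}(A)^*,F_{n,k}(B)}\to dM_k^{A,B}\quad\text{weakly}.
\end{equation}

\subsection{Normal fluctuations}

Let $\mathcal T$ be the real span of the functions $e^{i\lambda t}-1$,
$t\in\R$. Let $\D_0$ be the real span of the elements $p(L)A$, with
$p\in\mathcal T$ and $A$ local and self-adjoint. Thus $\D_0$ is spanned by
the increments $\alpha_tA-A$.

Call $k$ {\em regular} if $\pm2k$ are not eigenvalues of the translation
group in the GNS space. This space is separable, so all but countably many
$k$ are regular. For regular $k$, $a=p_1(L)A$ and $b=p_2(L)B$, equations
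(\ref{eq:kms}) and (\ref{eq:weak}) give
\begin{equation}\label{eq:cov}
\begin{split}
\langle a,b\rangle_k&:=\lim_n\omega\bigl(F_{n,k}(a)F_{n,k}(b)\bigr)
=\int\bar p_1p_2\,\frac{n_\beta}{\lambda}\,dM_k^{A,B},\\
\sigma_k(a,b)&=\int\frac{\bar p_1p_2}{\lambda}\,dM_k^{A,B},
\end{split}
\end{equation}
because the integrands extend to bounded continuous functions.

\begin{theorem}[Central limit theorem]\label{thm:clt}
Let $\omega$ be an ergodic equilibrium state and let $k$ be regular. For
$a_1,\dots,a_l\in\D_0$,
\[
\lim_n\omega\bigl(e^{iF_{n,k}(a_1)}\cdots e^{iF_{n,k}(a_l)}\bigr)
=\exp\Bigl(-\frac12\sum_j\langle a_j,a_j\rangle_k
-\sum_{j<j'}\langle a_j,a_{j'}\rangle_k\Bigr).
\]
\end{theorem}

\begin{proof}
Write $F=F_{n,k}$, and let $Y_n$ be the product of exponentials. We first
show that for $b\in\D$
\begin{equation}\label{eq:comm}
\omega([Y_n,F(b)])=i\sum_j\sigma_k(a_j,b)\,\omega(Y_n)+o(1).
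\end{equation}
By (\ref{eq:LR}), up to an error of arbitrarily small norm for large $n$,
$[F(a_j),F(b)]$ is a fixed finite sum of means
\[
|\Lambda_n|^{-1}\sum_{x\in\Lambda_n}e^{ip\cdot x}\tau_xB,
\qquad B\text{ local},\quad p\in\{0,\pm2k\}.
\]
The commutator of such a mean with any $F(a_{j'})$ has norm
$O(|\Lambda_n|^{-1/2})$. Applied to $\Omega$, the mean converges to a
multiple of $\Omega$, by the mean ergodic theorem. Now (\ref{eq:comm})
follows from
$[e^{iX},Z]=i\int_0^1e^{iyX}[X,Z]e^{i(1-y)X}dy$.

Next let $Z=Z^*$, and let $\psi$ be bounded with $\psi(0)=0$. Then
\begin{equation}\label{eq:schwarz}
\Bigl|\int\psi\,dr_{Y,Z}\Bigr|\le
\bigl(\|Y\Omega\|+\|Y^*\Omega\|\bigr)
\Bigl(\int\frac{|\psi|^2}{|\lambda|}\,\lambda\,dr_{Z,Z}\Bigr)^{1/2}.
\end{equation}
On $\lambda>0$ this is the Schwarz inequality in the GNS space, by
(\ref{eq:kms}) and $n_\beta\ge1$. The negative half line reduces to the
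positive one, since
$r_{Y,Z}(-d\lambda)=-\overline{r_{Y^*,Z}(d\lambda)}$.

Take $b=p(L)B\in\D_0$ and $\psi=pn_\beta$. Then
$\omega(YF(b))=\int\psi\,dr_{Y,F(B)}$, and $\psi$ is bounded and
Lipschitz. Choose trigonometric polynomials $p_R\to\psi$ pointwise,
uniformly bounded and uniformly Lipschitz, with $p_R(0)=\psi(0)$. (Cut
$\psi$ off, periodize, take a Fej\'er mean and add a constant.) Put
$b_R=p_R(L)B\in\D$. The functions $|\psi-p_R|^2/|\lambda|$ are continuous,
are uniformly bounded and tend to zero. So (\ref{eq:schwarz}) and
(\ref{eq:weak}) give
\[
\lim_R\limsup_n\bigl|\omega(YF(b))-\omega([Y,F(b_R)])\bigr|=0,
\]
both for $Y=Y_n$ and for $Y=F(a_j)$. The second choice shows that
$\sigma_k(a_j,b_R)\to\langle a_j,b\rangle_k$. The first, with
(\ref{eq:comm}), then yields
\[
\omega(Y_nF(b))=i\sum_j\langle a_j,b\rangle_k\,\omega(Y_n)+o(1).
\]
By linearity this holds for all $b\in\D_0$. Take $b=a_l$, and replace
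$a_l$ by $ya_l$ in $Y_n$. We obtain
\[
\partial_y\omega(Y_n)=-\Bigl(y\langle a_l,a_l\rangle_k
+\sum_{j<l}\langle a_j,a_l\rangle_k\Bigr)\omega(Y_n)+o(1),
\]
with an error bounded uniformly in $0\le y\le1$. Integration and induction
on $l$ finish the proof.
\end{proof}

We write $F_k(a)$ for the Bose fields of this quasi-free state.

\subsection{Normal modes}

Consider a sequence of wave vectors $k$, frequencies $\epsilon>0$ and
local self-adjoint observables $A_1,\dots,A_r$. The system and its state
may vary along the sequence too. Let $N_k$ be the image of the matrix
measure $(M_k^{A_j,A_l})_{j,l}$ under $\lambda\mapsto u=\lambda/\epsilon$.
For a {\em symbol} $f\in\mathcal T^r$ put
\[
X_k(f)=(\hbar_k\epsilon)^{1/2}\sum_jF_k\bigl(f_j(L/\epsilon)A_j\bigr),
\qquad \hbar_k=1-e^{-\beta\epsilon}.
\]
The evolution over the time $\tau/\epsilon$ multiplies symbols by
$e^{iu\tau}$. Define
\[
w_\theta(u)=\frac{(1-e^{-\theta})\,u}{1-e^{-\theta u}},\qquad
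w_0(u)=1,\qquad w_\infty(u)=\max(u,0).
\]

\begin{proposition}\label{pr:limit}
Suppose that the states are ergodic, that the $k$ are regular and that
$\beta\epsilon\to\theta\in[0,\infty]$. Suppose that the $N_k$ have bounded
mass and converge vaguely to $N$. Then all expectations of products of the
$e^{iX_k(f)}$ converge. The limit is a quasi-free state $\tilde\omega$ of
fields $X(f)$, with
\begin{gather*}
\tilde\omega\bigl(X(f)X(g)\bigr)=\int\frac{w_\theta(u)}{u^2}\,f^*dN\,g,\\
[X(f),X(g)]=i\hbar\{X(f),X(g)\},\qquad
\{X(f),X(g)\}:=-i\int\frac1u\,f^*dN\,g,
\end{gather*}
where $\hbar=1-e^{-\theta}$. The bracket is the limit of
$[X_k(f),X_k(g)]/(i\hbar_k)$, also when $\hbar=0$.
\end{proposition}

\begin{proof}
By (\ref{eq:cov}), the same formulas hold before the limit, with $N_k$ and
$\beta\epsilon$. Since $0\le w_\theta(u)\le1+|u|$, the integrands are
bounded by $C/(1+|u|)$. They are continuous and converge locally
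uniformly. So the integrals converge, and Theorem \ref{thm:clt} applies.
\end{proof}

Suppose also that $N$ has compact support and that
$\int u^{-2}dN^{jj}<\infty$. Both forms are then continuous in
$L^2(u^{-2}dN)$, and
\[
\frac1T\int_0^T(1-e^{iu\tau})\,d\tau\to1\quad\text{in }L^2(u^{-2}dN^{jj}).
\]
Hence the constant symbol in the $j$-th place defines a field, which we
call the {\em normal coordinate} of $A_j$. It is the fluctuation of $A_j$
minus its time average. If $M_k^{A,A}$ is one pair of peaks, as assumed in
\cite{MV}, the convergence of $N_k$ is trivial after normalization, and
the symbols $1$ and $i/u$ give the pair of that paper. Our task is to
prove convergence without this assumption.

\subsection{Susceptibilities}

For local $A$ define the static susceptibility
\[
\chi_k(A)=\sup\bigl\{|\sigma_k(B,A)|^2:\ B\in\D,\ \|B\|_k\le1\bigr\}.
\]
It is controlled by the Duhamel function
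\[
\|X\|_\sim^2=\int\frac{\tanh(\beta\lambda/2)}{\lambda}\,
d(\mu_{X^*,X}+\mu_{X,X^*}),
\]
which is $\beta(X,X)_\sim$ in the notation of \cite{MV}. For
$\beta=\infty$ the weight is $1/|\lambda|$. Indeed Bogoliubov's inequality
\begin{equation}\label{eq:bog}
|\omega([B^*,X])|^2\le\omega([B^*,LB])\,\|X\|_\sim^2
\end{equation}
gives $\chi_k(A)\le\liminf_n\|F_{n,k}(A)\|_\sim^2$ when
$2k\notin2\pi\Z^\nu$.

\begin{lemma}\label{le:chi}
If $\chi_k(A)<\infty$, there is $A^\circ\in\K_k$ such that
\[
\E_k(B,A^\circ)=\sigma_k(B,A)\quad(B\in\D),\qquad
\|A^\circ\|_k^2=\chi_k(A),\qquad LA^\circ=A.
\]
In particular $\int\lambda^{-2}dM_k^{A,A}\le\chi_k(A)$.
\end{lemma}

\begin{proof}
The first two statements are the Riesz theorem. Differentiating
$\sigma_k(B,\alpha_tA)$ in $t$ gives
$e^{itL}A^\circ-A^\circ=i\int_0^te^{it'L}A\,dt'$, and hence the third.
\end{proof}

\section{Long range interactions}\label{sec:long}

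\subsection{Introduction}

Let $S^1_x,S^2_x,S^3_x$ be spin $S$ operators, and consider
\begin{equation}\label{eq:H}
H=\frac12\sum_{x,y}\Bigl(J_{x-y}(S^1_xS^1_y+S^2_xS^2_y)
+V_{x-y}S^3_xS^3_y\Bigr).
\end{equation}
With $\Delta(k)=2\sum_j(1-\cos k_j)$, the kernels have the Fourier
transforms
\begin{equation}\label{eq:model}
J(k)=\Delta(k)^{\gamma/2},\qquad
V(k)=g\,(\eta+\Delta(k))^{-\delta/2},\qquad
0<\delta\le\gamma<\min(2,\nu),
\end{equation}
where $g>0$. The screening parameter $\eta\in(0,1]$ will be sent to zero.
The exchange is ferromagnetic and decays like $|x|^{-\nu-\gamma}$, and the
unscreened repulsion decays like $|x|^{\delta-\nu}$. For $\nu=2$ and
$\gamma=\delta=1$ this is dipolar exchange with Coulomb repulsion. In
Section \ref{sec:af} we shall also use
\begin{equation}\label{eq:af}
J(k)=\Delta(k),\qquad V(k)=4\nu-\Delta(k).
\end{equation}

Take the Gibbs states of $H-h\sum_xS^1_x$ on tori of even side, with
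periodized kernels. For $\beta=\infty$ take their zero temperature limits.
Let $\omega$ be a limit point as first the volume tends to infinity and
then $h\downarrow0$. Put
\[
q=S^3_0,\qquad\phi=-S^2_0,\qquad m=\omega(S^1_0).
\]
We write $\Ex$ for the average over the ergodic components $\omega'$ of
$\omega$, and $\boldsymbol\pi=(\pi,\dots,\pi)$. Integrals over $p$ refer
to normalized Lebesgue measure on the Brillouin zone.

\begin{lemma}\label{le:ir}
For (\ref{eq:model}) and for (\ref{eq:af}) the following hold.
\begin{enumerate}
\item[(i)] Almost surely $\omega'(S_0^1)=m$ and $\omega'(S_0^2)=0$.
\item[(ii)] Put $U_1=U_2=J$ and $U_3=V-V(\boldsymbol\pi)$. If $f$ is real,
and $\hat f$ is smooth and supported in $\{U_\alpha>0\}$, then
$\|\sum_xf_xS_x^\alpha\|_\sim^2\le\int|\hat f|^2/U_\alpha\,dp$ in the
state $\omega$.
\item[(iii)] $\Ex\,\chi_k(S_0^\alpha)\le1/U_\alpha(k)$.
\end{enumerate}
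\end{lemma}

\begin{proof}
(i) Comparing free energies at fields $h$ and $0$ shows that
$\omega'(S^1_0)\le m$ for every equilibrium state $\omega'$ at zero field.
By rotation invariance, $\omega'(S_0^1)^2+\omega'(S_0^2)^2\le m^2$. Since
$\Ex\,\omega'(S_0^1)=m$, the claim follows.

(ii) This is Gaussian domination \cite{DLS,FILS}, and we check its
hypotheses. Let $\vartheta$ be a reflection of the torus in planes between
sites. The matrices $-J_{x-\vartheta y}$ and $V_{x-\vartheta y}$, with
$x,y$ in one half, must be positive semidefinite. This is clear for
(\ref{eq:af}). For (\ref{eq:model}), both kernels are, off the diagonal,
positive superpositions of the kernels of $(t+\Delta)^{-1}$, $t>0$. After
a transverse Fourier transform, such a kernel is a positive multiple of
$a^{r}+a^{\ell-r}$, where $0<a<1$, $r$ is the separation and $\ell$ the
side. Each of these two terms gives a positive matrix of rank one.

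Take $S^1,S^2$ real and $S^3$ imaginary. Write the Hamiltonian as
$\frac12\sum_\alpha(S^\alpha,U_\alpha S^\alpha)$ plus real one-site terms.
Let $Z(b)$ be the partition function with $S^\alpha_x$ replaced by
$S^\alpha_x-b_x$ in one of the three quadratic forms. In the exponent, the
terms joining the two halves have the form $\sum_jC_j\otimes\overline{C_j'}$.
Here $C'_j$ is $C_j$ with $b$ replaced by $b\circ\vartheta$ if
$\alpha=1,2$, and by $-b\circ\vartheta$ if $\alpha=3$. The chessboard
estimate \cite{FILS} therefore bounds $Z(b)$ by a geometric mean of its
values at constant, respectively staggered, fields. These values equal
$Z(0)$, because $J(0)=U_3(\boldsymbol\pi)=0$. The second order of
$Z(b)\le Z(0)$ is (ii) on the torus. It passes to the limit because the
spectral measures converge weakly and the weight in $\|\cdot\|_\sim^2$ is
nonnegative and lower semicontinuous.

(iii) Take real $f$ with $|\hat f|^2dp\to\frac12(\delta_k+\delta_{-k})$
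and shrinking supports. Apply (\ref{eq:bog}) in $\omega'$ to
$\sum f_x\tau_xB$ and $\sum f_xS_x^\alpha$. This gives
$\chi_k(S_0^\alpha)\le\liminf\|\sum f_xS_x^\alpha\|_\sim^2$ in $\omega'$.
Since $\|\cdot\|_\sim^2$ is affine in the state, Fatou's lemma and (ii)
conclude.
\end{proof}

\subsection{Canonical coordinates of the Goldstone mode}

\begin{lemma}\label{le:sum}
For (\ref{eq:model}), as $k\to0$ and uniformly in $\eta$,
\[
\Ex\,\|q\|_k^2\le m^2J(k)+o(|k|^{\gamma}),\qquad
\Ex\,\|\phi\|_k^2\le m^2V(k)+o(|k|^{-\delta}).
\]
Moreover $m^2\ge S^2-C(1+\beta^{-1})S$, with $C$ independent of
$S,\beta,\eta$.
\end{lemma}

\begin{proof}
The averages are the norms computed in $\omega$. By Lemma
\ref{le:ir}(i), the function $x\mapsto\omega(S^1_0S^1_x+S^2_0S^2_x)$ is
the Fourier transform of $m^2\delta_0+G$, where the positive measure $G$
has no atom at $0$. Computing the double commutators gives
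\begin{align}
\|q\|_k^2&=\sum_x(-J_x)(1-\cos k\cdot x)\,
\omega(S^1_0S^1_x+S^2_0S^2_x),\label{eq:fsum}\\
\|S_0^\alpha\|_k^2&\le CS^2+m^2V(k)+(V*G)(k),\qquad\alpha=1,2.
\label{eq:gsum}
\end{align}
Indeed, for $\alpha=2$ the repulsion contributes
\[
\sum_xV_x\cos(k\cdot x)\,\omega(S^1_0S^1_x)-\sum_xV_x\,\omega(S^3_0S^3_x),
\]
and the last sum is nonnegative since $V(p)\ge0$. The case $\alpha=1$ is
the same.

From $\coth y\le1+1/y$ and the Schwarz inequality, every self-adjoint $X$
in the domain of $L$ satisfies
\[
\omega(X^2)\le\beta^{-1}\|X\|_\sim^2
+\tfrac12\|X\|_\sim\,\omega([X,LX])^{1/2}.
\]
With Lemma \ref{le:ir}(ii), this shows that $G$ has a density, and that
\begin{equation}\label{eq:G}
G(p)\le\frac{2}{\beta J(p)}
+\frac{\|S^1_0\|_p+\|S^2_0\|_p}{2J(p)^{1/2}}.
\end{equation}
Thus $a=\operatorname{ess\,sup}JG$ is finite for each $\eta>0$. Since
$0<\delta\le\gamma<\nu$, the convolution of $|p|^{-\delta}$ and
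$|p|^{-\gamma}$ is $O(|p|^{-\delta})$, and is $o(|p|^{-\delta})$ at the
origin. So (\ref{eq:gsum}) and (\ref{eq:G}) give
$a\le2/\beta+C_S(1+a)^{1/2}$, and $a$ is bounded uniformly in $\eta$. The
bound on $\|\phi\|_k^2$ now follows from (\ref{eq:gsum}).

By (\ref{eq:fsum}),
\[
\|q\|_k^2-m^2J(k)=\int\Bigl(\frac{J(p+k)+J(p-k)}2-J(p)\Bigr)G(p)\,dp.
\]
The bracket is at most $J(k)$ in modulus, because $J_x\le0$ for $x\ne0$.
For fixed $p\ne0$ it is $O(|k|^2)=o(J(k))$. As $G\le a/J$, dominated
convergence gives the bound on $\|q\|_k^2$.

Finally, (\ref{eq:gsum}) gives $\int\|S_0^\alpha\|_p^2dp\le CS^2$, so
$\int G\,dp\le C(\beta^{-1}+S)$ by (\ref{eq:G}). Comparison of free
energies with the state polarized along the first axis gives
\[
\tfrac12V(\boldsymbol\pi)\,\omega(q^2)\le CS+\beta^{-1}\log(2S+1).
\]
Insert both bounds into $S(S+1)=m^2+\int G\,dp+\omega(q^2)$.
\end{proof}

In particular the symmetry is broken uniformly in $\eta$ when
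$S>C(1+\beta^{-1})$.

\begin{theorem}\label{thm:long}
Fix $S$ and $0<\beta\le\infty$ in the model (\ref{eq:model}). Let $k\to0$
and $\eta/|k|^2\to0$ along a sequence on which $k$ is regular and
$m\to m_0>0$. Put
\[
\epsilon=m\sqrt{J(k)V(k)}\sim m_0\sqrt g\,|k|^{(\gamma-\delta)/2},\qquad
A_1=\frac{q}{m\sqrt{J(k)}},\qquad A_2=\frac{\phi}{m\sqrt{V(k)}}.
\]
Then in the states $\omega$ the fields $X_k(f)$ converge to the quasi-free
system of Proposition \ref{pr:limit}, with $\theta=\lim\beta\epsilon$ and
\[
N=\frac12\sum_\pm\begin{pmatrix}1&\pm i\\ \mp i&1\end{pmatrix}\delta_{\pm1}.
\]
The normal coordinates $Q,P$ of $A_1,A_2$ are thus a single oscillator:
\begin{gather*}
\{Q,P\}=1,\qquad
\tilde\omega(Q^2)=\tilde\omega(P^2)=\tfrac12(1+e^{-\theta}),\\
Q(\tau)=Q\cos\tau+P\sin\tau,\qquad P(\tau)=-Q\sin\tau+P\cos\tau.
\end{gather*}
\end{theorem}

\begin{proof}
Work in the space $\K_k$ of an ergodic component. Almost surely $k$ is
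regular for it, both susceptibilities are finite, and
$\sigma_k(q,\phi)=-\sigma_k(\phi,q)=im$. Put
$B_1=-i\sqrt{J(k)}\,\phi^\circ$ and $B_2=i\sqrt{V(k)}\,q^\circ$. By Lemma
\ref{le:chi},
\[
\E_k(A_1,B_1)=\E_k(A_2,B_2)=1,\qquad
\epsilon^{-1}L(B_1\mp iB_2)=\pm(A_1\mp iA_2).
\]
By Lemmas \ref{le:ir} and \ref{le:sum}, each of $A_1,A_2,B_1,B_2$ has mean
square norm at most $1+o(1)$. Therefore
\[
\Ex\bigl(\|A_1-B_1\|_k^2+\|A_2-B_2\|_k^2\bigr)\to0.
\]
Choose sets of components, of probability tending to one, on which the
integrand tends to zero uniformly.

On these sets $\|A_j\|_k\to1$, and $B_1\mp iB_2$ are approximate
eigenvectors of $L/\epsilon$ with eigenvalues $\pm1$. They are therefore
asymptotically orthogonal. As $\E_k(A_1,A_2)$ is real, it must tend to
zero. Also
\[
\bigl\|(e^{i\tau L/\epsilon}-e^{\pm i\tau})(A_1\mp iA_2)\bigr\|_k\to0.
\]
These facts give the convergence of the Fourier transform of $N_k$ to that
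of $N$. Proposition \ref{pr:limit} applies to every sequence of components
from the chosen sets, always with the same limit. Hence the convergence is
uniform on these sets, and passes to the average $\omega$.
\end{proof}

For $\delta=\gamma$ the frequency tends to $m_0\sqrt g>0$. Then
$[Q,P]=i\hbar\ne0$ and
$\tilde\omega(Q^2)=\frac\hbar2\coth\frac\theta2$. This is a quantum
plasmon with a Bose--Einstein distribution, also at positive temperature.
For $\delta<\gamma$ the mode is gapless.

\section{Short range interactions}

\subsection{Positive definite functions in a light cone}

From now on $\kappa>0$, and $v=\varrho/\kappa$ is the Lieb--Robinson
velocity. The following lemma replaces every assumption on the spectrum.
The idea is that a positive definite function has a time average in each
tilted frame, and that these averages determine its scaling limit.

\begin{lemma}\label{le:cone}
Let $f(z,t)$ be continuous on $\{|\mathrm{Im}\,z|\le\kappa\}\times\R$ and
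analytic in $z$ in the interior, with $|f(z,t)|\le Ce^{\kappa v|t|}$.
Suppose that for real $s$
\[
f(s,t)=\int e^{i\lambda t}d\rho_s(\lambda),\qquad\rho_s\ge0.
\]
Then the image $N_s$ of $\rho_s$ under $\lambda\mapsto\lambda/s$ converges
vaguely as $s\downarrow0$. The limit $N$ is supported in $[-v,v]$, and
$N(\R)=\rho_0(\{0\})$.
\end{lemma}

\begin{proof}
Put
\[
K(y,t)=\frac1{2\pi}\int e^{-isy-s^2}f(s,t)\,ds.
\]
This function is bounded, continuous and positive definite on $\R^2$. A
shift of the contour gives $|K(y,t)|\le Ce^{\kappa(v|t|-|y|)}$. Fix
$v'>v$. Then $K$ is integrable over the region $|y|\ge v'|t|$.

For real $p$ and $|\xi|<1/v'$ define
\[
K_{\xi,p}(t)=\int e^{ipy}K(y,t+\xi y)\,dy.
\]
The integral converges absolutely, locally uniformly in $t$. The integrand
is positive definite in $(y,t)$, because shears and characters preserve
this property. Averaging it over $y=y_1-y_2$ with $y_1,y_2\in[0,R]$, and
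letting $R\to\infty$, shows that $K_{\xi,p}$ is positive definite. Hence
\begin{equation}\label{eq:tilt}
|K_{\xi,p}(t)|\le K_{\xi,p}(0)\le C\int e^{-\kappa(1-v/v')|y|}dy,
\end{equation}
uniformly in $\xi$, $p$ and $t$.

On the strip $|\mathrm{Re}\,\zeta|<1/v'$ consider the analytic functions
\[
G_s(\zeta)=s\iint_{|y|\le v't}e^{-s(t-\zeta y)}K(y,t)\,dy\,dt,\qquad s>0.
\]
Let $\zeta=\xi+ip$, and enlarge the domain of integration to the half
plane $t\ge\xi y$. The added region lies in $|y|\ge v'|t|$, and the
exponential has modulus at most one there. Thus
\begin{equation}\label{eq:Gs}
G_s(\xi+ip)=s\int_0^\infty e^{-st}K_{\xi,sp}(t)\,dt+O(s),
\end{equation}
uniformly on the strip. By (\ref{eq:tilt}), the $G_s$ with $s\le1$ are
uniformly bounded. For $p=0$ the function $K_{\xi,0}$ does not depend on
$s$, so (\ref{eq:Gs}) converges to the mass at zero of its Bochner
measure. By Vitali's theorem, $G_s$ converges on the whole strip to an
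analytic function $G$. This function is real on the real segment, and
$G(0)=\rho_0(\{0\})$.

Now take $\xi=0$ and $p>0$. Since $K_{0,s}(t)=e^{-s^2}f(s,t)$, equation
(\ref{eq:Gs}) reads
\[
G_{s/p}(ip)=e^{-s^2}\int\frac{dN_s(u)}{1-ipu}+O(s/p).
\]
The $N_s$ have bounded mass, and the integrand vanishes at infinity. So
every vague limit point $N$ satisfies
\begin{equation}\label{eq:cauchy}
\int\frac{dN(u)}{1-\zeta u}=G(\zeta)
\end{equation}
on the positive imaginary axis, and by continuation on the upper half of
the strip. This determines the Cauchy transform of $N$. Hence the limit
point is unique.

By (\ref{eq:cauchy}), $\int(z-u)^{-1}dN(u)=G(1/z)/z$ has continuous real
boundary values at real $z$ with $|z|>v'$. By Stieltjes inversion, $N$
vanishes there. Let $v'\downarrow v$ for the support, and $\zeta\to0$ in
(\ref{eq:cauchy}) for the mass.
\end{proof}

\subsection{Goldstone mode for infinite wavelength}

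A {\em generator} is a self-adjoint one-site observable $q$ such that the
automorphisms generated by $\sum_x\tau_xq$ commute with $\alpha_t$. Fix a
unit vector $\e\in\R^\nu$ and put
\[
k=s\e,\qquad\epsilon=s,\qquad s\downarrow0.
\]

\begin{theorem}\label{thm:main}
Let $\Phi$ be of short range, and let $\omega$ be any equilibrium state,
$0<\beta\le\infty$. Let each of $A_1,\dots,A_r$ be either $q/s$, with $q$
a generator, or a fixed local self-adjoint observable. Then the measures
$N_k$ have bounded mass and converge vaguely as $s\downarrow0$. The limit
$N$ is supported in $[-v,v]$, and
\begin{equation}\label{eq:drude}
N^{jl}(\R)=\lim_{T\to\infty}\frac1T\int_0^T
\lim_{s\to0}\E_{s\e}(A_j,\alpha_tA_l)\,dt.
\end{equation}
If $\omega$ is ergodic, the fields $X_k(f)$ and their dynamics converge,
as $k\to0$ through all regular points of the ray, to the quasi-free system
of Proposition \ref{pr:limit}. One has $\hbar=1$ in a ground state and
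$\hbar=0$ at positive temperature.
\end{theorem}

\begin{proof}
If $q$ is a generator, then $\alpha_tq$ is fixed by its symmetry group, so
$\sigma_0(q,\alpha_tq)=0$. Differentiation in $t$ gives $\E_0(q,q)=0$.
Since $\E_k(q,q)$ is smooth and even in $k$, we have
$\|q\|_{s\e}=O(|s|)$. Thus all $\|A_j\|_{s\e}$ are bounded for real
$s\ne0$.

For complex numbers $c_j$ put
\[
f(s,t)=\sum_{j,l}\bar c_jc_l\,\E_{s\e}(A_j,\alpha_tA_l).
\]
For real $s\ne0$ this is positive definite in $t$, and it is bounded by
the Schwarz inequality. By (\ref{eq:LR}) it continues analytically to
$|\mathrm{Im}\,s|<\kappa$, and continuously to the boundary, apart from a
possible pole at $0$. Boundedness on the real axis removes the pole. The
bound $|f|\le Ce^{\varrho|t|}$ holds for $|s|\ge\kappa/2$ by
(\ref{eq:LR}), and inside that disc by the maximum principle. Cauchy's
formula gives joint continuity at $s=0$, so $f(0,\cdot)$ is continuous and
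positive definite too.

Lemma \ref{le:cone} and polarization prove the statements on $N$.
Proposition \ref{pr:limit} gives the rest.
\end{proof}

We now take one generator $q$ and a local self-adjoint order parameter
$\phi$, and put $(A_1,A_2)=(q/s,\phi)$. In a ground state the fields are
built from $s^{-1/2}q$ and $s^{1/2}\phi$, which is the squeezing found in
\cite{MV}. At positive temperature they are built from $q$ and $s\phi$, up
to a common factor tending to $\beta^{1/2}$.

\begin{assumption}\label{as:ssb}
The symmetry is broken: $\sum_x\omega([\tau_xq,\phi])=im$ with $m\ne0$.
\end{assumption}

\begin{assumption}\label{as:static}
$\liminf_{s\downarrow0}\bigl(\chi_{s\e}(q)+s^2\chi_{s\e}(\phi)\bigr)<\infty$.
\end{assumption}

Assumption \ref{as:static} expresses finite susceptibility, which is also
assumed in \cite{MV}, and non-zero stiffness. Put
\[
D=N^{11}(\R),\qquad W=N^{22}(\R),\qquad
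c=\int\frac{dN^{11}}{u^2},\qquad c'=\int\frac{dN^{22}}{u^2}.
\]
By (\ref{eq:drude}), $D$ is the Drude weight of the charge in the
direction $\e$.

\begin{theorem}\label{thm:pair}
Let $\omega$ be ergodic and satisfy Assumption \ref{as:ssb}.
\begin{enumerate}
\item[(i)] If $\chi=\liminf_{s\downarrow0}\chi_{s\e}(q)$ is finite, then
$W\chi\ge m^2$. In particular the limit is not trivial.
\item[(ii)] Under Assumption \ref{as:static}, $c$ and $c'$ are finite, so
$N$ has no mass at velocity zero. The normal coordinates $Q,P$ of
$A_1,A_2$ exist, and
\begin{equation}\label{eq:ineq}
\{Q,P\}=m,\qquad Dc'\ge m^2,\qquad Wc\ge m^2.
\end{equation}
\item[(iii)] Under the same assumption, with $u_0=\sqrt{DW}/|m|$,
\begin{equation}\label{eq:width}
\int\Bigl(1-\frac{u_0}{|u|}\Bigr)^2
\Bigl(\frac{dN^{11}}{D}+\frac{dN^{22}}{W}\Bigr)
\le\frac{Dc'+Wc}{m^2}-2.
\end{equation}
The span of $Q$ and $P$ is invariant under the dynamics if and only if
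$Dc'=Wc=m^2$. In that case $\dot Q=(D/m)P$ and $\dot P=-(W/m)Q$, which is
a single oscillator of velocity $u_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{le:chi}, $\sigma_k(\phi,q)=\E_k(\phi,q^\circ)$. Split
the spectrum of $L$ at $|\lambda|=Rs$ and use $Lq^\circ=q$. This gives
\[
|\sigma_k(\phi,q)|\le N_k^{22}([-R,R])^{1/2}\chi_k(q)^{1/2}
+\frac{\|\phi\|_k\|q\|_k}{Rs}.
\]
Let $s\to0$ along a sequence realizing $\chi$, and then $R\to\infty$.

(ii) Take a sequence as in Assumption \ref{as:static}. By Lemma
\ref{le:chi},
\[
\int\frac{dN_k^{11}}{u^2}\le\chi_k(q),\qquad
\int\frac{dN_k^{22}}{u^2}\le s^2\chi_k(\phi),\qquad
\sigma_k(q,\phi)=\int\frac{dN_k^{12}}{u}.
\]
The last identity holds because $q=Lq^\circ$ is orthogonal to the kernel
of $L$. Lower semicontinuity gives $c,c'<\infty$. By the Schwarz
inequality, the regions $|u|<1/R$ and $|u|>R$ contribute $O(1/R)$ to the
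last integral, uniformly along the sequence. Vague convergence therefore
yields
\begin{equation}\label{eq:sumrule}
\int u^{-1}dN^{12}=im.
\end{equation}
This is $\{Q,P\}=m$. The two inequalities in (\ref{eq:ineq}) are the two
ways of applying the Schwarz inequality to (\ref{eq:sumrule}).

(iii) Positivity of $N$ and (\ref{eq:sumrule}) give
\[
\int\frac1{|u|}\Bigl(\frac{dN^{11}}D+\frac{dN^{22}}W\Bigr)
\ge\frac{2|m|}{\sqrt{DW}}=\frac2{u_0}.
\]
Expanding the square proves (\ref{eq:width}).

Let $f_1,f_2\in L^2(dN)$ be the constant symbols of $Q,P$. Equality in the
two Schwarz inequalities means that $u^{-1}f_2=(im/D)f_1$ and
$u^{-1}f_1=-(im/W)f_2$. These are the stated equations of motion.
Conversely, suppose that the span is invariant. For fixed $t$, the
function $\E_{s\e}(q,\alpha_t\phi)$ is smooth and even in $s$, and
vanishes at $s=0$. So $f_1\perp f_2$ by (\ref{eq:drude}). Also
$uf_j\perp f_j$, since $N^{jj}$ is even. Hence $uf_1$ is a non-zero
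multiple of $f_2$, and $uf_2$ is a non-zero multiple of $f_1$. This gives
both equalities.
\end{proof}

\subsection{The Heisenberg antiferromagnet}\label{sec:af}

Up to a constant, (\ref{eq:H}) with (\ref{eq:af}) is the nearest neighbour
Heisenberg antiferromagnet, with one sublattice rotated by $\pi$ about the
third axis. Let $\omega,q,\phi,m$ be as in Section \ref{sec:long}. Then
$m$ is the spontaneous staggered magnetization. It is positive, for
instance, if $\nu\ge3$, $S\ge1$ and $\beta$ is large or infinite
\cite{DLS,KT}.

\begin{proposition}\label{pr:af}
Let $0<\beta\le\infty$ and $m>0$, and fix $\e$. Almost every ergodic
component of $\omega$ satisfies Assumptions \ref{as:ssb} and
\ref{as:static}. Moreover $\Ex\,D\ge m^2$, and the mean of the width in
(\ref{eq:width}) is at most
\[
2\Bigl(\frac{S(S+1)}{m^2}-1\Bigr).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:ir} and Fatou's lemma along a sequence $s\to0$. This
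gives both assumptions, together with $\Ex\,c\le1/(4\nu)$ and
$\Ex\,c'\le1$. By (\ref{eq:ineq}) and Jensen's inequality,
$\Ex\,D\ge m^2$. In each component, (\ref{eq:fsum}) gives $D\le S(S+1)$.
Similarly
\[
W\le\|\phi\|_0^2=2\sum_{|x|=1}\omega'(S^1_0S^1_x-S^3_0S^3_x)
\le4\nu S(S+1).
\]
Insert these bounds into (\ref{eq:width}).
\end{proof}

The distribution of velocities in Theorem \ref{thm:pair} cannot in general
be replaced by one velocity.

\begin{proposition}\label{pr:counter}
There is a nearest neighbour interaction with an ergodic ground state,
satisfying Assumptions \ref{as:ssb} and \ref{as:static}, for which the
support of $N^{11}$ contains two different positive velocities.
\end{proposition}

\begin{proof}
Take a component $\omega'$ from Proposition \ref{pr:af} at
$\beta=\infty$. Let $u_1>0$ be the largest point in the support of its
measure $N^{11}$. Put two uncoupled copies of the model on the same
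lattice, with Hamiltonians $H$ and $2H$. Let $q$ be the sum of the two
generators, and let $\phi$ be the order parameter of the first copy.

Since $\omega'$ is extremal, almost every ergodic component of
$\omega'\otimes\omega'$ restricts to $\omega'$ on both copies. Choose such
a component. The two copies commute at all times, so $M_k^{q,q}$ depends
only on these restrictions. The new $N^{11}$ is therefore the old one plus
twice its image under $u\mapsto2u$. Its support contains $u_1$ and $2u_1$.

Assumption \ref{as:ssb} is clear. In the proof of Lemma \ref{le:ir}(iii),
the susceptibilities were bounded by Duhamel norms of wave packets, and
Fatou's lemma applies to the sum of those norms. They depend only on the
restriction to one copy, and doubling $H$ does not increase them. The
triangle inequality for $\|\cdot\|_\sim$ thus gives Assumption
\ref{as:static}, for almost every choice of $\omega'$.
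\end{proof}

In this example the measure $\lambda^{-2}dM_k^{q,q}$, which plays the role
of $dc_k$ in \cite{MV}, concentrates at zero energy as $k\to0$. It keeps
positive weight near both $u_1|k|$ and $2u_1|k|$, so no choice of time
scale produces a single frequency. Concentration at zero energy, which is
the reason given at the end of \cite{MV}, is therefore not enough for a
single oscillator. The exact condition is that of Theorem
\ref{thm:pair}(iii).

\end{document}
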